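\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rR}{\mathrm{R}}

\title{The top-heavy theorem for toric and abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Dowling--Wilson theorem for arrangements of hypertori in a
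$d$-dimensional torus. Up to an error bounded in terms of $d$, the numbers of
layers are top-heavy about $\frac{d+1}{2}$, and no larger center is possible.
The theorem extends Heller's bound for unimodular matrices to arbitrary integer
matrices with primitive columns. We also prove the analogous theorem for
arrangements in abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntroduction}

Let $\Lambda$ be a lattice of rank $d\ge 1$, let $V=\Lambda\otimes\mathbb{R}$, and let
$T=\operatorname{Hom}(\Lambda,\mathbb{C}^\times)$. A \emph{hypertorus} is a subset of the form
\[
\{t\in T \mid t(v)=c\}, \quad \text{where $v\in\Lambda$ is primitive and $c\in\mathbb{C}^\times$.}
\]
The vector $v$, which is determined up to sign, is the \emph{character} of the
hypertorus. A \emph{toric arrangement} $\cA$ is a finite set of hypertori. We always
assume that $\cA$ is \emph{essential}, meaning that its characters span $V$.
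A \emph{layer} of $\cA$ is a connected component of a nonempty intersection of
members of $\cA$, where $T$ itself counts as a layer. A \emph{point} of $\cA$ is a
layer of dimension zero. We put
\[
W_k:=\text{the number of layers of $\cA$ of codimension $k$.}
\]
Arrangements in the compact torus $\mathbb{R}^d/\mathbb{Z}^d$ are included, by taking
every constant $c$ on the unit circle. General references for toric
arrangements are \cite{DP} and \cite{Moci}.

For an arrangement of hyperplanes in $\mathbb{P}^d$ with no common point, the
corresponding numbers are \emph{top-heavy}:
\begin{equation}\label{DW}
W_k\le W_j \quad\text{for $k\le j\le d+1-k$.} \tag{$\mathrm{DW}$}
\end{equation}
The case $W_1\le W_d$ is due to de Bruijn and Erd\H{o}s \cite{dBE} and to Motzkin
\cite{Motzkin}. The general case was conjectured for all matroids by Dowling and
Wilson \cite{DW1,DW2}. It was proved for hyperplane arrangements by Huh and Wang
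\cite{HW}, and for all matroids by Braden, Huh, Matherne, Proudfoot, and Wang
\cite{BHMPW2}.

The statement \eqref{DW} is false for toric arrangements: the three curves $x=1$,
$y=1$, $x=y$ in $(\mathbb{C}^\times)^2$ determine a single point. The proof in
\cite{HW} begins by passing to a central arrangement in dimension $d+1$, and a
toric arrangement has no such cone. Localization at the points of $\cA$ reaches
only the range $j\le d-k$, in which hypertori are never compared with points.

Our first goal is to find the correct form of \eqref{DW} for toric arrangements in
the whole range $j\le d+1-k$ (Theorems \ref{TheoremToric} and
\ref{TheoremMatching}).\footnote{We have not found the toric problem recorded as
a formal conjecture.} Our second goal is to do the same for arrangements in
abelian varieties and, more generally, for hypersurfaces with rationally trivial
normal bundles (Theorem \ref{TheoremAbelian}).

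\subsection{}
For a layer $F$ of codimension $k$, the characters that are constant on $F$ form a
saturated sublattice $\Lambda_F\subseteq\Lambda$ of rank $k$. Let
$\omega_F\in\bigwedge^kV$ be the exterior product of a basis of $\Lambda_F$, and set
\[
b_k:=\dim\operatorname{span}\{\omega_F\otimes\omega_F \mid \text{$F$ is a layer of codimension $k$}\}.
\]
Both $W_{d+1}$ and $b_{d+1}$ are zero. However large $\cA$ may be, $b_k$ is at most the
Narayana number
\[
N_k:=\frac{1}{k+1}\binom{d}{k}\binom{d+1}{k}
\]
(Lemma \ref{LemmaNarayana}).

\begin{theorem}\label{TheoremToric}
Let $\cA$ be an essential toric arrangement in a torus of dimension $d$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $k\le j\le d-k$, then $W_k\le W_j$.
\item If $k\le j\le d+1-k$, then $W_k-b_k\le W_j-b_j$.
\end{enumerate}
\end{theorem}

The first part is local, and can also be deduced directly from \cite{HW}. The
content of the theorem lies in the second part with $j=d+1-k$.

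Both the range and the correction terms are sharp. Consider the arrangement in
$(\mathbb{C}^\times)^d$ formed by $m$ distinct hypertori $x_1=c_1,\ldots,x_1=c_m$ together
with $x_2=1,\ldots,x_d=1$. For this arrangement,
\[
b_k=\binom{d}{k} \quad\text{and}\quad W_k-b_k=(m-1)\binom{d-1}{k-1}.
\]
Thus equality holds in the second part whenever $k+j=d+1$. If $k<j\le d$ and
$k+j\ge d+2$, then $W_k-W_j$ tends to infinity with $m$. Consequently, for
$k<j\le d$, the difference $W_k-W_j$ is bounded above on the class of all toric
arrangements of dimension $d$ if and only if $k+j\le d+1$.

\subsection{}
The inequality can be realized by a matching, with a number of exceptions that
does not depend on the arrangement.

\begin{theorem}\label{TheoremMatching}
Let $1\le k\le \frac d2$. After discarding at most $N_k-N_{k-1}$ layers of
codimension $k$, one can assign to each remaining layer $F$ of codimension $k$ a
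layer of codimension $d+1-k$ contained in $F$, so that no layer is assigned twice.
In particular,
\[
W_k\le W_{d+1-k}+N_k-N_{k-1}.
\]
\end{theorem}

When $\cA$ consists of the hypertori $x_a=1$ and $x_a=x_b$, the number $W_k$ is the
Stirling number of the second kind $S(d+1,d+1-k)$. This arrangement attains the
bound for $k=1$ in every dimension. It also attains the bound for $(d,k)=(4,2)$,
where $25-15=20-10$. We do not know the smallest possible constant for the other
pairs $(d,k)$.

The case $k=1$ is a de Bruijn--Erd\H{o}s theorem: an essential arrangement of $n$
hypertori has at least $n+1-\binom{d+1}{2}$ points. For hypertori through the
identity, this reads as follows.

\begin{corollary}\label{CorollaryHeller}
Let $v_1,\ldots,v_n$ be pairwise nonproportional primitive vectors in $\mathbb{Z}^d$
that span $\mathbb{R}^d$. Let $\nu$ be the number of $x\in\mathbb{R}^d/\mathbb{Z}^d$ for which
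the vectors $v_i$ with $\langle v_i,x\rangle\in\mathbb{Z}$ span $\mathbb{R}^d$. Then
\[
n\le\binom{d+1}{2}+\nu-1.
\]
\end{corollary}

If all maximal minors of $(v_1,\ldots,v_n)$ are $0$ or $\pm1$, then $\nu=1$, and we
obtain the theorem of Heller \cite{Heller}.\footnote{The unimodular bound, and the
use of the squares $v_i\otimes v_i$ to prove it, go back to Korkine and Zolotareff
\cite{KZ}.} In that case the layers correspond to the flats of the matroid of the
vectors. Hence the inequality in Theorem \ref{TheoremMatching} also holds for the
numbers of flats of any regular matroid of rank $d$, one step beyond the range of
the Dowling--Wilson conjecture for that matroid.

\subsection{}\label{SubsectionAbelian}
Let $X$ be a connected compact complex manifold of dimension $d$. For a finite set
$\cA$ of connected smooth closed hypersurfaces in $X$, we define layers, points,
and the numbers $W_k$ as before. We call $\cA$ \emph{admissible} if it has the
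following properties:
\begin{enumerate}[(1)]\itemsep 5pt
\item Each $x\in X$ has local coordinates in which the members of $\cA$ through $x$
are linear hyperplanes.
\item The normal bundle of each member of $\cA$ has vanishing first Chern class in
rational cohomology.
\item Every layer contains a point of $\cA$.
\end{enumerate}
In this setting, $b_k$ denotes the dimension of the subspace of
$H^{2k}(X;\mathbb{R})$ spanned by the classes of the layers of codimension $k$.

The main examples are the essential \emph{abelian arrangements}; compare
\cite{Bibby}. Here $X$ is an abelian variety, the members of $\cA$ are translates of
abelian subvarieties of codimension one, and their conormal directions span the
cotangent space. These are admissible (Lemma \ref{LemmaAbelian}). We write $\rho_k$
for the dimension of the space of rational Hodge classes in $H^{2k}(X;\mathbb{Q})$.

\begin{theorem}\label{TheoremAbelian}
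Let $\cA$ be an admissible arrangement in $X$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $k\le j\le d-k$, then $W_k\le W_j$.
\item If $k\le j\le d+1-k$, then $W_k-b_k\le W_j-b_j$.
\item If $\cA$ is an essential abelian arrangement, then Theorem
\ref{TheoremMatching} holds for $\cA$ with $\rho_k-\rho_{k-1}$ in place of $N_k-N_{k-1}$.
\end{enumerate}
\end{theorem}

For example, $n$ elliptic curves on an abelian surface, not all parallel, meet in at
least $n-3$ points. Hirzebruch's four curves on the square of the Eisenstein
elliptic curve, which meet only at the origin, attain this bound \cite{Hirzebruch}.

\subsection{}
We construct a graded algebra $\rH(\cA)$ with a basis indexed by the layers, and we
compute its degree map in two ways. It is a sum of local degree maps, one for each
point of $\cA$, and each of these satisfies the Hodge--Riemann relations. It also
factors through a quotient algebra whose size is bounded independently of $\cA$.
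Comparing the two shows that a nonzero primitive element of $\rH(\cA)$ cannot vanish in
the quotient.\footnote{Deducing a Lefschetz property from a sum of local
Hodge--Riemann forms is a standard device; see \cite{McMullen} and
\cite[Section 7]{AHK}.}

For an admissible arrangement, the local algebras are graded M\"obius algebras, and
the quotient lies in the cohomology of $X$. This choice does not work for a toric
arrangement, because $d$ independent hypertori meet in $|\det|$ points, and $|\det|$
is not a polynomial function of the characters. We therefore count each of these
points with weight $|\det|$. The local algebras then come from zonotopes, and the
total intersection number becomes the polynomial $\det^2$.

\section{The local algebras}\label{SectionLocal}

In this section, we describe the two algebras that will be attached to a point of
an arrangement. Section \ref{SubsectionMobius} treats the graded M\"obius algebra of a
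matroid, and Section \ref{SubsectionWeighted} treats its analogue weighted by lattice
indices. All algebras are commutative and defined over $\mathbb{R}$.

\begin{definition}\label{DefinitionHR}
Let $\rB=\bigoplus_{k=0}^d\rB^k$ be a graded algebra, let $\ell\in\rB^1$, and let
$\deg:\rB^d\to\mathbb{R}$ be linear. We say that $(\rB,\ell,\deg)$ satisfies the
\emph{Hodge--Riemann relations} if, for every $k\le\frac d2$ and every nonzero
$\eta\in\rB^k$ with $\ell^{d-2k+1}\eta=0$,
\[
(-1)^k\deg(\ell^{d-2k}\eta^2)>0.
\]
\end{definition}

We do not require $\rB$ to satisfy Poincar\'e duality.

\subsection{The graded M\"obius algebra}\label{SubsectionMobius}

Let $\rM$ be a simple matroid of rank $d$ on a set $E$. The \emph{graded M\"obius
algebra} $\rH(\rM)$ has a basis of elements $z_F$ indexed by the flats of $\rM$, graded
by rank. The product $z_Fz_G$ is $z_{F\vee G}$ when the rank of $F\vee G$ is the sum of
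the ranks of $F$ and $G$, and is zero otherwise. We set $\deg(z_E)=1$, and let
$\ell_\rM$ be the sum of the $z_F$ over the flats of rank one.

\begin{proposition}\label{PropositionMobiusHR}
The triple $(\rH(\rM),\ell_\rM,\deg)$ satisfies the Hodge--Riemann relations.
\end{proposition}

\begin{proof}
By \cite[Sections 2.4 and 2.5]{BHMPW1}, the algebra $\rH(\rM)$ embeds in the augmented
Chow ring $\mathrm{CH}(\rM)$, and the image of $z_E$ has degree one. The intersection
cohomology module of \cite{BHMPW2} is a graded $\rH(\rM)$-submodule
$\mathrm{IH}(\rM)\subseteq\mathrm{CH}(\rM)$ that contains $1$, and hence contains $\rH(\rM)$.
By \cite[Theorem 1.6]{BHMPW2}, the form
$(-1)^k\deg(\ell_\rM^{d-2k}\eta_1\eta_2)$ is positive definite on the kernel of
$\ell_\rM^{d-2k+1}$ in $\mathrm{IH}^k(\rM)$. We restrict this form to $\rH^k(\rM)$.
\end{proof}

\subsection{The weighted M\"obius algebra}\label{SubsectionWeighted}

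Let $\rA$ be the algebra of continuous functions on $V^*$ that are piecewise
polynomial on some complete fan, modulo the ideal generated by the linear
functions. It is the union of the corresponding algebras $\rA(\Sigma')$ of the
projective simplicial fans $\Sigma'$. For a polytope $P\subseteq V$, let $h_P\in\rA^1$ be
the class of its support function. We normalize volume so that $\Lambda$ has
covolume one, and we normalize mixed volume by
$\MV(P,\ldots,P)=d!\operatorname{vol}(P)$. We need the following three known facts.
\begin{enumerate}[({A}1)]\itemsep 5pt
\item The classes $h_P$ generate $\rA$, we have $\rA^k=0$ for $k>d$, and there is an
isomorphism $\deg:\rA^d\to\mathbb{R}$ with
$\deg(h_{P_1}\cdots h_{P_d})=\MV(P_1,\ldots,P_d)$.
\item If $\eta\in\rA^k$ and $\deg(\eta\,\xi)=0$ for every $\xi\in\rA^{d-k}$, then $\eta=0$.
\item Let $P$ be a $d$-dimensional polytope, not necessarily simple, with normal fan
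$\Sigma$. There is a graded subspace $\mathrm{IH}(\Sigma)\subseteq\rA$ that contains $1$ and is
stable under multiplication by piecewise linear functions on $\Sigma$, such that,
for $k\le\frac d2$, the form $(-1)^k\deg(h_P^{d-2k}\eta_1\eta_2)$ is positive definite on
the kernel of $h_P^{d-2k+1}$ in $\mathrm{IH}^k(\Sigma)$.
\end{enumerate}
For (A1) and (A2), see \cite{McMullen} and \cite{Brion}. Statement (A3) is Karu's
Hodge--Riemann theorem \cite{Karu}, with the intersection cohomology of $\Sigma$
realized as a summand of the cohomology of a projective simplicial refinement; see
also \cite{BL}.

For $v\in V$, we write $h_v$ for the class of the support function of the segment
$[0,v]$. For saturated sublattices $L$ and $L'$ of $\Lambda$, let $L\vee L'$ be the
saturation of $L+L'$, and set
\[
m(L,L'):=\begin{cases}[L\vee L':L+L']&\text{if $L\cap L'=0$,}\\ \hfil 0&\text{if $L\cap L'\neq0$.}\end{cases}
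\]
The exterior product $\omega_L$ of a basis of $L$ is determined up to sign, and
\begin{equation}\label{wedge}
\omega_L\wedge\omega_{L'}=\pm\, m(L,L')\,\omega_{L\vee L'}.
\end{equation}

\begin{lemma}\label{LemmaSegments}
There are elements $z_L\in\rA^{\operatorname{rk}L}$, one for each saturated sublattice
$L\subseteq\Lambda$, with the following properties.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $v_1,\ldots,v_k$ is a basis of a sublattice of finite index $e$ in $L$, then
$h_{v_1}\cdots h_{v_k}=e\,z_L$.
\item We have $z_Lz_{L'}=m(L,L')\,z_{L\vee L'}$ and $\deg(z_\Lambda)=1$.
\item The elements $z_L$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the projection from $V$ to $V/L_\mathbb{R}$, where volume is normalized by
the lattice $\Lambda/L$. For vectors as in the first statement, the projection formula for
mixed volumes \cite[Theorem 5.3.1]{Schneider} gives
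\[
\deg(h_{v_1}\cdots h_{v_k}h_{P_{k+1}}\cdots h_{P_d})=e\cdot\MV(\pi P_{k+1},\ldots,\pi P_d).
\]
By (A1) and (A2), the element $e^{-1}h_{v_1}\cdots h_{v_k}$ depends only on $L$. We take
it as the definition of $z_L$.

If instead $v_1,\ldots,v_k$ are linearly dependent, then the left-hand side above
vanishes for all polytopes $P_{k+1},\ldots,P_d$, and so $h_{v_1}\cdots h_{v_k}=0$. The
second statement follows by concatenating bases of $L$ and $L'$.

For the third statement, suppose that $\sum_Lc_Lz_L=0$, where $L$ runs over a finite
set of saturated sublattices of rank $k$. We may assume that $k<d$. Multiplying by
classes of segments and taking degrees, we find that
\[
\sum_Lc_L\,\big|\omega_L\wedge u_1\wedge\cdots\wedge u_{d-k}\big|=0\quad\text{for all $u_1,\ldots,u_{d-k}\in V$,}
\]
where $\bigwedge^dV$ is identified with $\mathbb{R}$ by means of $\omega_\Lambda$. Fix general
vectors $u_2,\ldots,u_{d-k}$, and let $U$ be their span. Then each $L_\mathbb{R}+U$ is a
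hyperplane. These hyperplanes are distinct: for $L\ne L'$, the space
$L_\mathbb{R}+L'_\mathbb{R}$ has dimension at least $k+1$, so it spans $V$ together with $U$.
As a function of $u_1$, the absolute value indexed by $L$ fails to be differentiable
precisely along $L_\mathbb{R}+U$. Looking near a general point of that hyperplane, we
conclude that $c_L=0$.
\end{proof}

Let $E$ be a finite set of pairwise nonproportional primitive vectors in $\Lambda$
that spans $V$. The \emph{weighted M\"obius algebra} $\rB(E)$ is the subalgebra of $\rA$
generated by the $h_v$ for $v\in E$.\footnote{Analogues of the graded M\"obius algebra
weighted by volumes are studied by Wannerer \cite{Wannerer}.} By Lemma
\ref{LemmaSegments}, it has a basis consisting of the $z_L$ for which $L_\mathbb{R}$ is
spanned by a subset of $E$. We set $\ell_E:=\sum_{v\in E}h_v$.

\begin{proposition}\label{PropositionWeightedHR}
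The triple $(\rB(E),\ell_E,\deg)$ satisfies the Hodge--Riemann relations.
\end{proposition}

\begin{proof}
Let $P$ be the zonotope $\sum_{v\in E}[0,v]$. It has dimension $d$, we have $h_P=\ell_E$,
and its normal fan $\Sigma$ is cut out by the hyperplanes $v^\perp$. Each $h_v$ is
piecewise linear on $\Sigma$, so $\rB(E)\subseteq\mathrm{IH}(\Sigma)$. The conclusion follows
from (A3).
\end{proof}

\section{The algebra of layers and its class map}\label{SectionGlobal}

We now assemble the local algebras of an arrangement. The outcome has the same form
in our two settings, so we state it once. We verify it for toric arrangements in
Section \ref{SubsectionToricAlgebra} and for admissible arrangements in Section
\ref{SubsectionAdmissibleAlgebra}.

\begin{proposition}\label{PropositionAlgebra}
Let $\cA$ be an essential toric arrangement or an admissible arrangement. There are
triples $(\rB_p,\ell_p,\deg_p)$ indexed by the points of $\cA$, a graded subalgebra
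\[
\rH(\cA)\subseteq\prod_p\rB_p,
\]
and a homomorphism of graded algebras $\cl:\rH(\cA)\to\rC$ with the following
properties.
\begin{enumerate}[(1)]\itemsep 5pt
\item Each $(\rB_p,\ell_p,\deg_p)$ satisfies the Hodge--Riemann relations.
\item The space $\rH^k(\cA)$ has a basis of elements $y_F$ indexed by the layers of
codimension $k$, and $y_Fy_G$ is a linear combination of elements $y_K$ with
$K\subseteq F\cap G$.
\item The element $\ell:=\sum_{D\in\cA}y_D$ has components $\ell_p$.
\item The space $\cl(\rH^k(\cA))$ has dimension $b_k$.
\item If $\xi\in\rH^d(\cA)$ and $\cl(\xi)=0$, then $\sum_p\deg_p(\xi_p)=0$.
\end{enumerate}
\end{proposition}

\subsection{Toric arrangements}\label{SubsectionToricAlgebra}

For a point $p$ of $\cA$, let $E_p$ be the set of characters of the members of $\cA$
through $p$, with one sign chosen for each. Distinct hypertori through $p$ have
nonproportional characters, and $E_p$ spans $V$.

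\begin{lemma}\label{LemmaLayers}
Let $F$ and $G$ be layers of an essential toric arrangement $\cA$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If $\Lambda_F\cap\Lambda_G=0$, then $F\cap G$ has exactly $m(\Lambda_F,\Lambda_G)$
connected components. Each component $K$ is a layer with
$\Lambda_K=\Lambda_F\vee\Lambda_G$.
\item The layer $F$ contains a point of $\cA$.
\item If $F$ contains the point $p$, then $F$ is determined by $p$ and $\Lambda_F$, and
$\Lambda_F\otimes\mathbb{R}$ is spanned by a subset of $E_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a sublattice of $\Lambda$ with saturation $\overline L$. Any homomorphism
$\varphi:L\to\mathbb{C}^\times$ has exactly $[\overline L:L]$ extensions to $\overline L$. They
index the connected components of $\{t\in T\mid t|_L=\varphi\}$, and each component is a
coset of the subtorus $\operatorname{Hom}(\Lambda/\overline L,\mathbb{C}^\times)$.

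A nonempty intersection of members of $\cA$ has this form, with $L$ generated by
their characters. This proves the third statement. If $\Lambda_F\cap\Lambda_G=0$, then
$F\cap G$ has this form with $L=\Lambda_F\oplus\Lambda_G$. Its components are layers,
because $F\cap G$ is open and closed in an intersection of members of $\cA$. This
proves the first statement.

If $F$ has positive dimension, then some $D\in\cA$ has its character outside
$\Lambda_F$. Since $\Lambda_F$ is saturated, the first statement applies to $F$ and $D$, and
gives a smaller layer inside $F$. The second statement follows by induction.
\end{proof}

Let $\rC$ be the commutative graded algebra
\[
\rC:=\bigoplus_{k=0}^d{\textstyle\bigwedge^kV\otimes\bigwedge^kV},\qquad
(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b').
\]

\begin{proof}[Proof of Proposition \ref{PropositionAlgebra} for toric arrangements]
We take $(\rB_p,\ell_p,\deg_p)$ to be $(\rB(E_p),\ell_{E_p},\deg)$. Property (1) is
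Proposition \ref{PropositionWeightedHR}. For a layer $F$, define
$y_F\in\prod_p\rB_p$ by
\[
(y_F)_p:=\begin{cases}z_{\Lambda_F}&\text{if $p\in F$,}\\ \hfil0&\text{if $p\notin F$,}\end{cases}
\]
and let $\rH(\cA)$ be the span of these elements. Property (3) is immediate.

Suppose that $\sum_Fc_Fy_F=0$. The layers through a point $p$ have distinct lattices,
so the third part of Lemma \ref{LemmaSegments} shows that $c_F=0$ whenever $p\in F$.
Every layer contains a point, and hence the $y_F$ are linearly independent.

Next, we claim that
\begin{equation}\label{product}
y_Fy_G=m(\Lambda_F,\Lambda_G)\sum_Ky_K,
\end{equation}
where $K$ runs over the components of $F\cap G$. Both sides vanish at a point
$p\notin F\cap G$. A point $p\in F\cap G$ lies in exactly one component $K$, and there the
identity is the second part of Lemma \ref{LemmaSegments}. Thus $\rH(\cA)$ is a
subalgebra, with unit $y_T$, and property (2) holds.

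Define a linear map by
\[
\cl:\rH(\cA)\longrightarrow\rC,\qquad y_F\longmapsto\omega_F\otimes\omega_F.
\]
To see that it is multiplicative, write $m=m(\Lambda_F,\Lambda_G)$ and
$L=\Lambda_F\vee\Lambda_G$. When $m$ is nonzero, the sum in \eqref{product} has $m$ terms,
and each has image $\omega_L\otimes\omega_L$. Hence, in all cases, \eqref{wedge} gives
\[
\cl(y_Fy_G)=m^2\,\omega_L\otimes\omega_L
=(\omega_F\wedge\omega_G)\otimes(\omega_F\wedge\omega_G)=\cl(y_F)\cl(y_G).
\]
Property (4) is the definition of $b_k$. Finally, for $\xi=\sum_pc_py_p$, we have
$\deg_p(\xi_p)=c_p$ and $\cl(\xi)=\big(\sum_pc_p\big)\,\omega_\Lambda\otimes\omega_\Lambda$. This
gives property (5).
\end{proof}

Let $\rR^k\subseteq\rC^k$ be the span of the elements $\omega\otimes\omega$ with
$\omega\in\bigwedge^kV$ decomposable. Then $\rR=\bigoplus_k\rR^k$ is a subalgebra of $\rC$
that contains the image of $\cl$. We write $\lambda$ for $\cl(\ell)$.

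\begin{lemma}\label{LemmaNarayana}
The dimension of $\rR^k$ is $N_k$. For $1\le k\le\frac d2$, the kernel of
$\lambda^{d-2k+1}$ in $\rR^k$ has dimension at most $N_k-N_{k-1}$.
\end{lemma}

\begin{proof}
The space $\rR^k$ is spanned by the $\mathrm{GL}(V)$-orbit of a highest weight vector of
weight $(2^k,0^{d-k})$. It is therefore the irreducible representation of that
highest weight, and the dual Jacobi--Trudi formula gives
\[
\dim\rR^k=\binom dk^2-\binom d{k-1}\binom d{k+1}=N_k.
\]

The tensor $\lambda$ is the sum of $v\otimes v$ over the characters of the members of $\cA$.
It is positive definite, so $\lambda=\sum_ae_a\otimes e_a$ in a suitable basis of $V$. Let
$V'$ be a second copy of $V$. The map
\[
\rC\longrightarrow{\textstyle\bigwedge}(V\oplus V'),\qquad
a\otimes b\longmapsto(-1)^{k(k-1)/2}\,a\wedge b'\quad\text{for $a,b\in{\textstyle\bigwedge^k}V$,}
\]
is an injective algebra homomorphism that sends $\lambda$ to the symplectic form
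$\sum_ae_a\wedge e_a'$. By the Lefschetz theorem for the exterior algebra,
$\lambda^{d-2k+2}$ is injective on $\rC^{k-1}$. It follows that $\lambda\rR^{k-1}$ is a
subspace of $\rR^k$ of dimension $N_{k-1}$ on which $\lambda^{d-2k+1}$ is injective.
\end{proof}

\subsection{Admissible arrangements}\label{SubsectionAdmissibleAlgebra}

Let $\cA$ be admissible. Every layer is a connected closed submanifold of $X$, and any
two layers intersect cleanly. For a point $p$ of $\cA$, let $\rM_p$ be the matroid of
the tangent hyperplanes at $p$ of the members of $\cA$ through $p$. It is simple of
rank $d$. Its flats of rank $k$ correspond to the layers of codimension $k$ through
$p$, and we use the same letter for a layer and for its flat.

\begin{proof}[Proof of Proposition \ref{PropositionAlgebra} for admissible arrangements]
We take $(\rB_p,\ell_p,\deg_p)$ to be $(\rH(\rM_p),\ell_{\rM_p},\deg)$. Property (1) is
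Proposition \ref{PropositionMobiusHR}. Let $(y_F)_p$ be $z_F$ if $p\in F$ and zero
otherwise, and let $\rH(\cA)$ be the span of the $y_F$. These elements are linearly
independent because every layer contains a point. Comparing components at each
point, we get
\begin{equation}\label{product2}
y_Fy_G=\sum_Ky_K,
\end{equation}
where $K$ now runs over the components of $F\cap G$ whose codimension is the sum of
the codimensions of $F$ and $G$. Thus properties (2) and (3) hold.

Let $\rC$ be the even-degree real cohomology of $X$, and let $\cl(y_F)$ be the class
$[F]$. Property (4) is the definition of $b_k$, and property (5) holds because all
points have the same nonzero class. It remains to check that $\cl$ is
multiplicative.

Let $F$ be a layer of codimension $k$. Choose $k$ members $D_1,\ldots,D_k$ of $\cA$ that
contain $F$ and are transverse at one of its points. The component of
$D_1\cap\cdots\cap D_k$ containing $F$ is a connected submanifold of codimension $k$, so it
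equals $F$. By local linearity, the $D_i$ are transverse along all of $F$. Therefore
the normal bundle $\mathscr{N}_F$ is the direct sum of the restrictions of the normal
bundles of the $D_i$, and its rational Chern classes of positive degree vanish.

For a component $K$ of $F\cap G$, the excess bundle $\mathscr{E}_K$ is defined by the exact
sequence
\[
0\longrightarrow\mathscr{N}_K\longrightarrow\mathscr{N}_F|_K\oplus\mathscr{N}_G|_K\longrightarrow\mathscr{E}_K\longrightarrow0.
\]
Its rational Chern classes of positive degree vanish as well. The clean intersection
formula \cite[Proposition 3.3]{Quillen} expresses $[F][G]$ as the sum over $K$ of the
pushforwards of the top Chern classes of the bundles $\mathscr{E}_K$. Only the components with
$\mathscr{E}_K=0$ contribute, and these are the components in \eqref{product2}.
\end{proof}

\begin{lemma}\label{LemmaAbelian}
An essential abelian arrangement is admissible, and $\lambda=\cl(\ell)$ is an ample class.
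\end{lemma}

\begin{proof}
Each $D\in\cA$ is a fiber of a surjective homomorphism $f_D$ from $X$ to an elliptic
curve. Hence $D$ has trivial normal bundle and is linear in flat coordinates. If a
layer $F$ has positive dimension, then some $f_D$ is nonconstant on $F$, since the
differentials of the $f_D$ span the cotangent space. As $F$ is compact, $f_D|_F$ is
surjective, and $F\cap D$ contains a smaller layer. By induction, $F$ contains a point
of $\cA$.

The class $[D]$ is represented by the pullback under $f_D$ of a positive invariant
$(1,1)$-form. The sum of these pullbacks is positive definite, again because the
differentials span. Thus $\lambda$ is ample.
\end{proof}

\section{Proofs of the top-heavy theorems}\label{SectionProofs}

In this section, $\cA$ is an essential toric arrangement or an admissible
arrangement, and we use the notation of Proposition \ref{PropositionAlgebra}. Let
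$\rI\subseteq\rH(\cA)$ be the kernel of $\cl$. It is a graded ideal, and
\[
\dim\rH^k(\cA)=W_k\quad\text{and}\quad\dim\rI^k=W_k-b_k.
\]

\begin{proposition}\label{PropositionLefschetz}
Let $k\le\frac d2$ be a nonnegative integer.
\begin{enumerate}[(1)]\itemsep 5pt
\item Multiplication by $\ell^{d-2k}$ is an injection $\rH^k(\cA)\to\rH^{d-k}(\cA)$.
\item Multiplication by $\ell^{d-2k+1}$ is an injection $\rI^k\to\rI^{d+1-k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta\in\rH^k(\cA)$ satisfy $\ell^{d-2k+1}\eta=0$. Then $\ell_p^{d-2k+1}\eta_p=0$ at every
point $p$. The Hodge--Riemann relations for $\rB_p$ give
\begin{equation}\label{local}
(-1)^k\deg_p\big(\ell_p^{d-2k}\eta_p^2\big)\ge0,\quad\text{with equality only if $\eta_p=0$.}
\end{equation}

If $\ell^{d-2k}\eta=0$, then equality holds in \eqref{local} at every point, so $\eta=0$.
This proves the first statement.

If $\eta\in\rI^k$, then $\ell^{d-2k}\eta^2\in\rI^d$. By property (5) of Proposition
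\ref{PropositionAlgebra},
\[
\sum_p(-1)^k\deg_p\big(\ell_p^{d-2k}\eta_p^2\big)=0.
\]
All the summands are nonnegative, so equality again holds in \eqref{local} at every
point, and $\eta=0$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremToric} and parts (1) and (2) of Theorem \ref{TheoremAbelian}]
We may assume that $k<j$, which forces $k\le\frac d2$ in both parts. When a power of
$\ell$ is injective on a subspace, so is every lower power. Proposition
\ref{PropositionLefschetz} therefore shows that $\ell^{j-k}$ embeds $\rH^k(\cA)$ in
$\rH^j(\cA)$ for $j\le d-k$, and embeds $\rI^k$ in $\rI^j$ for $j\le d+1-k$. The inequalities
follow by taking dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMatching} and part (3) of Theorem \ref{TheoremAbelian}]
Let $\mathrm{P}$ be the kernel of
\begin{equation}\label{map}
\ell^{d-2k+1}:\rH^k(\cA)\longrightarrow\rH^{d+1-k}(\cA).
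\end{equation}
By Proposition \ref{PropositionLefschetz}, we have $\mathrm{P}\cap\rI^k=0$. Hence $\cl$ embeds
$\mathrm{P}$ in the kernel of $\lambda^{d-2k+1}$.

In the toric case, the image lies in $\rR^k$, and Lemma \ref{LemmaNarayana} gives
$\dim\mathrm{P}\le N_k-N_{k-1}$. In the abelian case, the image lies in the real span of the
rational Hodge classes. By Lemma \ref{LemmaAbelian} and the hard Lefschetz theorem for
$X$, the kernel of $\lambda^{d-2k+1}$ on this span has dimension $\rho_k-\rho_{k-1}$. Thus
$\dim\mathrm{P}\le\rho_k-\rho_{k-1}$.

The matrix of \eqref{map} in the bases of layers has a nonzero minor of size
$W_k-\dim\mathrm{P}$. By property (2) of Proposition \ref{PropositionAlgebra}, the
coefficient of $y_G$ in $\ell^{d-2k+1}y_F$ vanishes unless $G\subseteq F$. Any nonzero term
in the expansion of the minor gives the required assignment.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorollaryHeller}]
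Let $\cA$ consist of the $n$ hypertori $t(v_i)=1$. Its points are torsion points of
$T$, so they lie in the compact torus $\mathbb{R}^d/\mathbb{Z}^d$, and there are exactly $\nu$ of
them. Since $b_1\le N_1=\binom{d+1}2$ and $b_d=1$, the corollary is the second part of
Theorem \ref{TheoremToric} with $k=1$ and $j=d$.
\end{proof}

\end{document}
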